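\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GDD}{\mathrm{GDD}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short determination of the Zarankiewicz numbers\\ near the triple system threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Horsley and Mammoliti found the Zarankiewicz number $Z_{2,2}(m,n)$ whenever $n\geq\binom m2/3$ and, for large $m$, whenever $n\geq\binom m2/6+m/3+40$. We give simpler proofs of both results. The first follows from elementary constructions, with no appeal to existence theorems for designs. The second follows from one decomposition of a dense graph into copies of the line graph of $K_5$.
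\end{abstract}

\begin{center}
{\small\textbf{Keywords:} Zarankiewicz number; linear space; group divisible design; graph decomposition}
\end{center}

\section{Introduction}

The edges of a hypergraph are nonempty sets of vertices, with repetition allowed, and its \emph{total degree} is the sum of their sizes. A hypergraph is \emph{linear} if no two edges share two vertices, and is a \emph{linear space} if, in addition, any two vertices lie in a common edge. The Zarankiewicz number $Z_{2,2}(m,n)$, which originates in \cite{Zar}, is the greatest number of edges in a $4$-cycle-free bipartite graph with parts of sizes $m$ and $n$. Equivalently, it is the greatest total degree among linear hypergraphs that have $m$ vertices and $n$ edges. Throughout we write $M=\binom m2$ and
\[
U^+=\tfrac12(M+3n),\qquad U^0=\tfrac1{14}(6M-m+24n),\qquad U^-=\tfrac13(M+6n).
\]

\v{C}ul\'{\i}k \cite{Cul} showed that $Z_{2,2}(m,n)=M+n$ for $n\geq M$, and Guy \cite{Guy} continued the evaluation down to within $O(m)$ of the \emph{triple system threshold} $n=\frac M3$. Our subject is the following pair of theorems, which are the main results of Chen, Horsley and Mammoliti \cite{CHM}.

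\begin{theorem}\label{T:above}
If $m$ and $n$ are positive integers and $\frac M3\leq n\leq M$, then
\[
Z_{2,2}(m,n)=\begin{cases}
\lfloor U^0\rfloor&\text{if $m$ is even and $n\leq\frac{M+m}3$,}\\
\lfloor U^+\rfloor-1&\text{if $m\equiv5\pmod 6$ and $n=\lceil\frac M3\rceil$,}\\
\lfloor U^+\rfloor&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For odd $m$, put $S=\{0,1,3\}$ if $m\equiv5\pmod6$ and $S=\{1,2,3,4\}$ otherwise.

\begin{theorem}\label{T:below}
If $m$ is a sufficiently large integer and $n$ is an integer with $\frac M6+\frac m3+1\leq n<\frac M3$, then
\[
Z_{2,2}(m,n)=\begin{cases}
\lfloor U^0\rfloor&\text{if $m$ is even and $n>\frac M3-\frac m4$,}\\
\lfloor U^-\rfloor-1&\text{if $m$ is odd and $\lfloor\frac M3\rfloor-n\in S$,}\\
\lfloor U^-\rfloor&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The range in Theorem~\ref{T:below} is slightly wider than that in \cite{CHM}, which begins at $\frac M6+\frac m3+40$.

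The proof of Theorem~\ref{T:above} in \cite{CHM} passes through a characterisation of the $3$-GDDs with groups of sizes $2$ and $4$. That characterisation rests on two general existence theorems for $3$-GDDs and on the solution of the existence problem for at most $60$ vertices. We do not need it. A rounding argument shows that it is enough to have those designs in which up to about $\frac47$ of the vertices lie in groups of size $4$, and these can be built directly. We quote only the textbook theorems of Petersen and Dirac.

The proof of Theorem~\ref{T:below} in \cite{CHM} has nine cases. It combines the same GDDs, the theorem of Colbourn, Rosa and Stinson \cite{CRS} on linear spaces with edges of sizes $3$ and $4$, exact values of $Z_{2,2}(m,n)$ from \cite{CHM0}, and several special constructions. We replace these with one construction, based on the classical fact that the line graph of $K_5$ decomposes both into five copies of $K_4$ and into ten triangles (the lines of the Desargues configuration). The one deep result we use is the general decomposition theorem for dense graphs, Theorem~\ref{T:dense} below. The original proof also depends on it, directly for triangles and in general form through \cite{CHM0}.

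The plan of arranging a sparse part by hand and decomposing what remains is taken from \cite{CHM0,CHM}, as is the parity argument for the exceptional values. In Section~\ref{S:above} we use the zero-sum construction of triple systems due to Schreiber and Wilson (see \cite[Section~1.6]{LR}), partial solutions of Heffter's difference problems (see \cite[Section~1.7]{LR}), and $1$-factorisations of doubled graphs as studied by Mohar and Pisanski \cite{MP}. We prove what we need of each.

\section{Preliminaries and upper bounds}\label{S:prelim}

Edges of sizes $2$, $3$ and $4$ are called \emph{pairs}, \emph{triples} and \emph{quadruples}, and an edge is \emph{even} if its size is. In this section $H$ is a linear hypergraph with $m$ vertices, $n$ edges and total degree $z$, and $\overline H$ is the linear space obtained by adding the uncovered $2$-sets of vertices as edges. Let $d$ be the number of edges added. The values $|E|-1$ for the edges $E$ of $\overline H$ at any vertex sum to $m-1$, so
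\begin{equation}\label{E:parity}
\text{the number of even edges of $\overline H$ at each vertex is congruent to $m-1$ modulo $2$.}
\end{equation}
With all sums taken over the edges $E$ of $H$, we have $M=d+\sum\binom{|E|}2$, $n=\sum1$ and $z=\sum|E|$. Substitution gives
\begin{align}
2(U^+-z)&=d+\tfrac12\textstyle\sum(|E|-2)(|E|-3),\label{E:plus}\\
3(U^--z)&=d+\tfrac12\textstyle\sum(|E|-3)(|E|-4),\label{E:minus}\\
14(U^0-z)+m&=6d+\textstyle\sum(|E|-3)(3|E|-8).\label{E:zero}
\end{align}
These identities yield the bounds $U^\pm$ of Roman \cite{Rom} and the bound $U^0$ of \cite{CHM0}.

\begin{lemma}\label{L:upper}
We have $z\leq U^+$ and $z\leq U^-$. If $m$ is even, then also $z\leq U^0$.
\end{lemma}

\begin{proof}
Every term on the right of \eqref{E:plus}, \eqref{E:minus} and \eqref{E:zero} is nonnegative. Moreover $(i-3)(3i-8)\geq i$ for even $i\geq2$, so the right side of \eqref{E:zero} is at least the sum of the sizes of the even edges of $\overline H$. For even $m$ this sum is at least $m$, by \eqref{E:parity}.
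\end{proof}

\begin{lemma}\label{L:exceptions}
Let $m$ be odd.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $m\equiv5\pmod6$ and $n=\lceil\frac M3\rceil$, then $z\neq\lfloor U^+\rfloor$.
\item If $n=\lfloor\frac M3\rfloor-r$ with $r\in S$, then $z\neq\lfloor U^-\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $3n=M+2$, so $U^+=3n-1$. If $z=U^+$, then by \eqref{E:plus} $H$ is a linear space of pairs and triples. It has $3n-z=1$ pair, contrary to \eqref{E:parity}.

(ii) Suppose that $z=\lfloor U^-\rfloor=3n+r$, so that $r=\sum(|E|-3)$. The left side of \eqref{E:minus} is $1$ if $m\equiv5\pmod6$ and $0$ otherwise. Hence $\overline H$ consists of triples and quadruples together with, when $m\equiv5\pmod 6$, exactly one edge of size $2$ or $5$. Let $q$ be the number of quadruples.

We claim that $q\geq5$ if $\overline H$ has an even edge. By \eqref{E:parity} there is then a second even edge, so $q\geq1$, and every quadruple meets four other even edges, one at each of its vertices. If $q\leq4$, these must be three quadruples and a pair. Then four quadruples meet the pair and no two do so in the same vertex, which is absurd.

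Thus if $m\not\equiv5\pmod6$, then $r=q$ is $0$ or at least $5$. If $\overline H$ has an edge of size $5$, then $r=q+2$ is $2$ or at least $7$. If $\overline H$ has a pair, then $r\geq q-1\geq4$. In no case is $r\in S$.
\end{proof}

Together these lemmas give every upper bound in Theorems~\ref{T:above} and~\ref{T:below}. The rest of the paper supplies the constructions.

\section{Values of \texorpdfstring{$n$}{n} above the threshold}\label{S:above}

For even $m$, a $\GDD(m,u)$ is a linear space on $m$ vertices, made of pairs, triples and exactly $u$ quadruples, whose even edges partition the vertex set. (This is a $3$-GDD of type $4^u2^{m/2-2u}$.) It has $\frac m2-2u$ pairs and hence $\frac13(M-\frac m2-4u)$ triples, so its number of edges is
\begin{equation}\label{E:N}
N(u)=\tfrac13(M+m-7u).
\end{equation}
The right side of \eqref{E:zero} equals $m$ for such a space, so its total degree is exactly $U^0$. Let $\epsilon(m)=1$ if $m\equiv1\pmod3$ and $\epsilon(m)=0$ otherwise. Then $N(u)$ is an integer precisely when $u\equiv\epsilon(m)\pmod3$.

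We first construct a $\GDD(m,\epsilon(m))$, which settles the cases involving $U^+$, and then adapt the construction to larger $u$. To \emph{attach} a matching to a vertex $w$ outside it is to form the triple $\{w,x,y\}$ for each of its edges $xy$.

\subsection*{Achieving $\lfloor U^+\rfloor$ or $\lfloor U^+\rfloor-1$}

For an odd positive integer $p$, let $T=\{x\in\Z_p:3x=0\}$ and $X=\Z_p\setminus T$. A \emph{zero-sum triple} is a set of three distinct nonzero elements of $\Z_p$ with sum $0$. Distinct nonzero elements $x$ and $y$ lie in exactly one zero-sum triple unless $y=-x$, $y=-2x$ or $x=-2y$, in which case they lie in none. So the uncovered $2$-subsets of $\Z_p\setminus\{0\}$ are $T\setminus\{0\}$, if $3\mid p$, and the edges of
\[
R=\bigl\{\{x,-x\}:x\in X\bigr\}\qquad\text{and}\qquad Q=\bigl\{\{x,-2x\}:x\in X\bigr\}.
\]
The permutation $x\mapsto-2x$ of $X$ has no cycle of length $1$ or $2$, so $Q$ is a $2$-regular graph on $X$. Also $R$ is a perfect matching of $X$ that shares no edge with $Q$.

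\begin{lemma}\label{L:base}
A $\GDD(m,\epsilon(m))$ exists for every even $m\geq2$.
\end{lemma}

\begin{proof}
Take $p=m-1$ and the vertex set $\Z_p\cup\{\infty\}$. Negation permutes the cycles of $Q$, so each component of the cubic graph $Q\cup R$ is either a prism or a cycle of $Q$ with chords. Each component therefore has a Hamilton cycle, necessarily of even length, and so $Q\cup R$ decomposes into three perfect matchings of $X$. Attach one to $0$ and one to $\infty$, and use the edges of the third as pairs. Add the zero-sum triples and the edge $T\cup\{\infty\}$, which is a quadruple if $3\mid p$ and a pair otherwise.
\end{proof}

For odd $m\geq3$, let $W_m$ be the linear space formed by adding one new vertex to all the even edges of a $\GDD(m-1,\epsilon(m-1))$. If $m\equiv1,3\pmod6$, it consists of $\frac M3$ triples. If $m\equiv5\pmod6$, it has $\frac{M-7}3$ edges, one of size $5$ and the rest triples.

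\begin{lemma}\label{L:plus}
The values in the second and third cases of Theorem~\ref{T:above} are attained.
\end{lemma}

\begin{proof}
We start from a linear space of pairs and triples with $N$ edges, chosen as follows.
\begin{itemize}[nosep]
\item For even $m$, take a $\GDD(m,\epsilon(m))$ and split its quadruple, if it has one, into a triple and three pairs. Here $N=\lceil\frac{M+m}3\rceil$.
\item For $m\equiv1,3\pmod6$, take $W_m$. Here $N=\frac M3$.
\item For $m\equiv5\pmod6$, split the edge of size $5$ in $W_m$ into two triples and four pairs. Here $N=\lceil\frac M3\rceil+2$.
\end{itemize}
Splitting triples into three pairs, one at a time, gives linear spaces with $N,N+2,\ldots,M$ edges. By \eqref{E:plus} each has total degree $U^+$. Adding an edge of size $1$ gives total degree $U^+-\frac12=\lfloor U^+\rfloor$ for the values of $n$ in between. Finally, for $m\equiv5\pmod6$, deleting one or two pairs from the starting space gives total degree $U^+-\frac12$ at $n=N-1$ and $U^+-1$ at $n=N-2$.
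\end{proof}

\subsection*{Achieving $\lfloor U^0\rfloor$}

The \emph{double} $G^*$ of a graph $G$ has two vertices $x,x'$ for each vertex $x$ of $G$ and four edges $xy$, $xy'$, $x'y$, $x'y'$ for each edge $xy$ of $G$.

\begin{lemma}\label{L:double}
The graph $G^*$ decomposes into
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item triangles, if $G=K_3$;
\item two perfect matchings and some triangles, if each component of $G$ is $K_2$ or $K_3$;
\item four perfect matchings, if $G$ is $2$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $xyz$, $xy'z'$, $x'yz'$ and $x'y'z$. For (ii), $K_2^*$ is a $4$-cycle, and removing $xyz$ and $x'y'z'$ from $K_3^*$ leaves a $6$-cycle. For (iii), it suffices to split the double of a cycle $x_0x_1\cdots x_k$ into two Hamilton cycles. The first consists of the edges $x_ix_{i+1}$ and $x_i'x_{i+1}'$ for $1\leq i<k$, together with $x_0x_1$, $x_0x_1'$, $x_0'x_k$ and $x_0'x_k'$. The remaining edges form the second.
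\end{proof}

\begin{lemma}\label{L:GDD}
If $m\geq2$ is even, $u\equiv\epsilon(m)\pmod3$ and $0\leq7u\leq m+9$, then a $\GDD(m,u)$ exists.
\end{lemma}

\begin{proof}
We use induction on $m$. By Lemma~\ref{L:base} we may assume that $u\geq3$, and so $m\geq12$.\smallskip

\noindent\textbf{Case 1.} Let $m=2p+4$ with $p$ odd. Write $u=3t+\epsilon(m)$, and note that $\epsilon(m)=1$ exactly when $3\mid p$.

If $p\in\{5,9\}$, then $(m,u)$ is $(14,3)$ or $(22,4)$. On $\Z_{4u}$ take the translates of $\{0,u,2u,3u\}$ and of $\{0,1,u+2\}$. The unused differences are $\pm2$ for $u=3$ and $\pm2,\pm3,\pm7$ for $u=4$. They generate even cycles and so give $m-4u$ perfect matchings. Attach these to the vertices of a disjoint $\GDD(m-4u,0)$, one to each.

Now let $p\notin\{5,9\}$, so $p\geq7$. The inequality $21t+7\epsilon(m)\leq2p+13$ gives $p>8t-2$ and, if $p=3w$, gives $w>3t$ (as $w$ is odd and at least $5$). For $1\leq i\leq t$ define the zero-sum triple
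\[
B_i=\begin{cases}\{2i-1,\ 3t-i,\ -(3t+i-1)\}&\text{if $3\nmid p$,}\\ \{2i,\ w-i,\ -(w+i)\}&\text{if $p=3w$.}\end{cases}
\]
The $3t$ integers displayed have distinct absolute values, all less than $\frac p2$ and none equal to $0$ or $\frac p3$. So the $2t$ zero-sum triples $\pm B_i$ are disjoint subsets of $X$. Let $R_1$ consist of the $3t$ edges of $R$ that meet them, and let $P$ be the graph on $X$ whose components are the triangles $\pm B_i$ and the edges of $R\setminus R_1$. On the vertex set $\Z_p\cup\Z_p'\cup\{\infty_1,\ldots,\infty_4\}$ take
\begin{itemize}[nosep]
\item the quadruple $\{x,x',y,y'\}$ for each $xy\in R_1$, and the pair $\{x,x'\}$ for each $x\in X$ missed by $R_1$;
\item the triangles from Lemma~\ref{L:double}(ii) for $P^*$, with the two matchings attached to $0$ and $0'$;
\item the four matchings of $Q^*$, attached to $\infty_1,\ldots,\infty_4$;
\item the triangles from Lemma~\ref{L:double}(i) for each zero-sum triple other than the $\pm B_i$;
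\item a $\GDD(6,0)$ or $\GDD(10,1)$ on $T\cup T'\cup\{\infty_1,\ldots,\infty_4\}$, given by Lemma~\ref{L:base}.
\end{itemize}
Any two vertices are covered once, and there are $3t+\epsilon(m)$ quadruples, so this is a $\GDD(m,u)$.\smallskip

\noindent\textbf{Case 2.} Let $m=4c-4$, where $c\geq4$, and put $m_1=2c-4$. Let $u_1$ be the least nonnegative integer with $u_1\equiv\epsilon(m_1)\pmod3$ for which $a=u-u_1$ satisfies $2a\leq c$. For $c\equiv0,1,2\pmod3$ we have $\epsilon(m)-\epsilon(m_1)=0,-1,1$ respectively, so $2a\equiv c\pmod3$.

We claim that $a\geq2$ and $7u_1\leq m_1+9$. This is clear if $u_1\leq1$. Otherwise $u_1\geq3$, and minimality gives $2a>c-6$ and hence $2a\geq c-3$. Thus $21\leq7u_1\leq4c+5-\frac72(c-3)=\frac12(c+31)$. So $c\geq11$ and the claim follows. By induction there is a $\GDD(m_1,u_1)$.

On $c$ new vertices take a $2$-regular graph $C$ made of one $2a$-cycle and $\frac13(c-2a)$ triangles, and let $A$ be a perfect matching of the $2a$-cycle. Form the quadruple $\{x,x',y,y'\}$ for each $xy\in A$ and the pair $\{x,x'\}$ for each vertex $x$ missed by $A$.

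The complement of $C$ is $(c-3)$-regular. For even $c$ it has a perfect matching: this is plain for $c=4$, and for $c\geq6$ its degree is at least $\frac c2$, so it is Hamiltonian by Dirac's theorem. By Petersen's theorem, every regular graph of even degree decomposes into $2$-factors. Hence $K_c-A$ decomposes into $C-A$, some $2$-factors and at most one perfect matching. By Lemma~\ref{L:double}, $(K_c-A)^*$ decomposes into triangles and $2+2(c-3)=m_1$ perfect matchings. Take the triangles as triples and attach the matchings to the vertices of the $\GDD(m_1,u_1)$, one to each. The result is a $\GDD(m,u)$.
\end{proof}

\begin{lemma}\label{L:zero}
If $m$ is even and $\frac M3\leq n\leq\frac{M+m}3$, then $Z_{2,2}(m,n)\geq\lfloor U^0\rfloor$.
\end{lemma}

\begin{proof}
As $u$ runs over the integers congruent to $\epsilon(m)$ modulo $3$, the integers $N(u)$ in \eqref{E:N} form a progression with difference $7$. Choose $u$ so that $j=n-N(u)$ satisfies $|j|\leq3$. Then $7u=M+m-3n+3j$, so
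\[
3j\leq7u\leq m+3j.
\]
Thus $u\geq-1$, and in fact $u\geq0$ because $u\not\equiv2\pmod 3$. Lemma~\ref{L:GDD} gives a $\GDD(m,u)$.

If $j>0$, then $u\geq1$, and we replace a quadruple by a triple and $j$ pairs inside it. This changes the total degree by $2j-1$. If $j\leq0$, there are $\frac12(m-4u)\geq\frac12(m-7u)\geq|j|$ pairs, and we delete $|j|$ of them. This changes the total degree by $2j$. In both cases we reach $n$ edges and the change equals $\lfloor\frac{12}7j\rfloor$. The GDD met the bound $U^0$ exactly, and this bound has changed by $\frac{12}7j$, so the new total degree is $\lfloor U^0\rfloor$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:above}}

The upper bounds are Lemmas~\ref{L:upper} and~\ref{L:exceptions}(i), and Lemmas~\ref{L:plus} and~\ref{L:zero} show that they are attained.\qed

\section{Values of \texorpdfstring{$n$}{n} below the threshold}\label{S:below}

Throughout this section $m$ is sufficiently large, $\frac M6+\frac m3+1\leq n<\frac M3$, and $z$ is the value asserted in Theorem~\ref{T:below}. Guided by \eqref{E:plus} and \eqref{E:minus}, define the integers
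\[
n_2=3(U^--z)=M+6n-3z,\qquad n_4=2(U^+-z)=M+3n-2z,\qquad n_3=n-n_2-n_4.
\]
Then $n_2+3n_3+6n_4=M$ and $2n_2+3n_3+4n_4=z$. So it suffices to find a linear space on $m$ vertices with $n_2$ pairs, $n_3$ triples and $n_4$ quadruples. We also have $3n_3=6n-M-5n_2$, and so
\begin{equation}\label{E:n3}
n_3\geq\tfrac23m\quad\text{if $n_2\leq1$, or if $n_2\leq\tfrac m4$ and $n\geq\tfrac M3-\tfrac m4$.}
\end{equation}

A \emph{core} is a linear hypergraph on $m$ vertices that consists of $n_2$ pairs and $q$ quadruples, for some $q\leq n_4$ with $q\equiv n_4\pmod5$, and in which the number of edges at each vertex is at most $3$ and congruent to $m-1$ modulo $2$. We show that any core can be completed, and then exhibit a core for each parity of $m$.

\subsection*{Completing a core}

\begin{theorem}[Barber, K\"uhn, Lo and Osthus {\cite[Theorem~1.2]{BKLO}}]\label{T:dense}
For every graph $F$ with at least one edge there is a $\gamma>0$ such that the following holds for all sufficiently large $m$. If $G$ is a graph on $m$ vertices with minimum degree at least $(1-\gamma)m$, $|E(F)|$ divides $|E(G)|$, and the greatest common divisor of the degrees of $F$ divides every degree of $G$, then $G$ decomposes into copies of $F$.
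\end{theorem}

We apply this only to the line graph $F$ of $K_5$, which is $6$-regular with $30$ edges. Two adjacent edges of $K_5$ lie in a unique triangle and meet in a unique vertex. Hence $F$ decomposes into ten triangles, and also into five copies of $K_4$.

\begin{lemma}\label{L:complete}
If $n_3\geq\frac23m$ and a core exists, then $Z_{2,2}(m,n)\geq z$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of $2$-sets not covered by the core. Its degrees are even, its complement has maximum degree at most $9$, and it has $3n_3+6(n_4-q)$ edges. We first remove some triangles to meet the divisibility conditions for $F$.

Choose $t\equiv n_3\pmod{10}$ with $\frac23m\leq t<\frac23m+10$, so that $t\leq n_3$. For each vertex $x$ choose $k_x\in\{0,1,2\}$ congruent to $\frac12\deg_G(x)$ modulo $3$. Then $\sum k_x\equiv|E(G)|\equiv0\pmod3$ and $\sum k_x\leq2m\leq3t\leq3m$. By adding $3$ to some of the $k_x$, we can arrange that $\sum k_x=3t$ with every $k_x\leq5$.

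There is a family of $t$ triples in which each vertex $x$ occurs $k_x$ times: list the vertices, with $x$ repeated $k_x$ times in succession, and deal the list cyclically into $t$ piles. Among such families take one covering as many distinct edges of $G$ as possible. We claim that it consists of edge-disjoint triangles of $G$.

If not, it contains a triple $\{x,a,b\}$ such that $xa$ is not in $G$ or lies in a second triple. Let $\Gamma$ be the graph in which two vertices are adjacent if they are nonadjacent in $G$ or share a triple. Its maximum degree is at most $19$, while at least $\frac25m$ vertices lie in triples. So some triple $\{y,c,d\}$ has $y$ at distance at least $3$ from $x$ in $\Gamma$. Exchange $x$ and $y$ in these two triples. This covers the four new edges $ya$, $yb$, $xc$, $xd$ of $G$ and uncovers at most $xb$, $yc$, $yd$, a contradiction.

Delete these $t$ triangles from $G$. In the remaining graph each degree $\deg_G(x)-2k_x$ is a multiple of $6$ and is at least $m-20$. The number of edges is $30(\alpha+\beta)$, where $\alpha=\frac1{10}(n_3-t)$ and $\beta=\frac15(n_4-q)$ are nonnegative integers. By Theorem~\ref{T:dense} this graph decomposes into $\alpha+\beta$ copies of $F$. Split $\alpha$ of them into ten triples each and the other $\beta$ into five quadruples each. With the core and the $t$ triangles, these form a linear space with $n_2$ pairs, $n_3$ triples and $n_4$ quadruples.
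\end{proof}

\subsection*{Achieving $\lfloor U^0\rfloor$ or $\lfloor U^-\rfloor$ when $m$ is even}

\begin{lemma}\label{L:even}
If $m$ is even, then $Z_{2,2}(m,n)\geq z$.
\end{lemma}

\begin{proof}
Since $U^--U^0=\frac27(n-\frac M3+\frac m4)$, we have $z=\lfloor\min\{U^0,U^-\}\rfloor$. Hence $n_2\geq0$,
\[
2n_2+4n_4=m+14(U^0-z)\geq m\qquad\text{and}\qquad3n_4-2n_2=M-3n>0.
\]
If $n\leq\frac M3-\frac m4$, then $n_2$ is the remainder of $M$ modulo $3$, which is $0$ or $1$. Otherwise $\frac{14}3n_2<2n_2+4n_4<m+14$. In both cases $n_2\leq\frac m4$ and \eqref{E:n3} applies.

Let $q$ be the least integer with $q\equiv n_4\pmod5$ and $2n_2+4q\geq m$. Then $\frac m8\leq q\leq n_4$ and $2n_2+4q=m+2j$ for some $j\in\{0,\ldots,9\}$. Take $n_2$ pairs and $q$ quadruples, all disjoint. Select $j$ disjoint sets of three quadruples, and within each set merge three vertices, one from each quadruple, into a single vertex. There are now $m$ vertices, each in one or three edges. This is a core, and Lemma~\ref{L:complete} applies.
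\end{proof}

\subsection*{Achieving $\lfloor U^-\rfloor$ or $\lfloor U^-\rfloor-1$ when $m$ is odd}

As in the special constructions of \cite{CHM} for odd $m$, each vertex will lie in zero or two even edges. We obtain all the cores at once as duals of graphs.

\begin{lemma}\label{L:odd}
If $m$ is odd, then $Z_{2,2}(m,n)\geq z$.
\end{lemma}

\begin{proof}
Write $n=\lfloor\frac M3\rfloor-r$. If $m\equiv5\pmod6$ and $r=2$, then $W_m$ has $n$ edges and total degree $3n+2=z$, so we set this case aside. Let $\delta\in\{0,1\}$ be the remainder of $M$ modulo $3$, and note that $r+\delta\geq1$ because $n<\frac M3$. Then
\[
\begin{array}{lll}
n_2=\delta,&n_4=r+\delta\geq5&\text{if $r\notin S$,}\\
n_2=\delta+3,\quad&n_4=r+\delta+2\geq3\quad&\text{if $r\in S$,}
\end{array}
\]
and \eqref{E:n3} applies in both cases.

Let $q=n_4$ if $n_4\leq4$, and otherwise take $q\in\{5,\ldots,9\}$ with $q\equiv n_4\pmod5$. Consider the $4$-regular multigraph on $\Z_q$ with edges $\{i,i+1\}$ and $\{i,i+2\}$ for each $i$. It is simple if $q\geq5$. If $q\in\{3,4\}$, its only repetitions are at most three double edges, and $n_2\geq3$. So we can subdivide $n_2$ of its edges to obtain a simple graph $J$ with $q$ vertices of degree $4$ and $n_2$ of degree $2$.

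Regard the edges of $J$ as points, of which there are at most $22$, and for each vertex of $J$ form the set of points incident with it. These $q$ quadruples and $n_2$ pairs form a linear hypergraph because $J$ is simple, and every point lies in two of them. Adding isolated vertices gives a core, and Lemma~\ref{L:complete} applies.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:below}}

Lemmas~\ref{L:upper} and~\ref{L:exceptions}(ii) give $Z_{2,2}(m,n)\leq z$, and Lemmas~\ref{L:even} and~\ref{L:odd} give the reverse inequality.\qed

\section{Conclusion}

The two decompositions of the line graph of $K_5$ reduce Theorem~\ref{T:below} to a parity condition at each vertex and a count of quadruples modulo $5$. The lower limit on $n$ is used only to ensure that $n_3\geq\frac23m$. This is close to necessary for the spaces we use, since for $m\equiv2\pmod3$ every vertex that lies in no pair must lie in at least two triples. Our argument still requires $m$ to be large, so it leaves open the problem, raised in \cite{CHM}, of finding a version of Theorem~\ref{T:below} for all $m$.

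\end{document}
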